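# Series expansions for directed percolation in subexponential time

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the percolation probability for site and bond percolation on the directed square and honeycomb lattices can be expanded exactly to order $n$ in $n^{O(1)}\exp(\pi\sqrt{6n})$ operations. The longest existing series were obtained at a cost exponential in $n$, and their last terms rest on fitted extrapolation formulas. Our algorithm stores the transfer matrix vector as a product of matrices of truncated series, and compresses this product without error. We prove that the size of the matrices is at most $2n^2$ times the number of partitions of the integers up to $n$. For the square bond problem we prove that it also grows at least like $\exp(c\sqrt n)$, with $c>0$. Similar bounds hold for the low-density series. A second algorithm takes time $\exp(O(n^{1-1/D}))$ on $D$-dimensional lattices and needs only polynomial memory.

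## 1 Introduction

Directed percolation (DP) goes back to Broadbent and Hammersley (1957). It describes flow through a random medium with a preferred direction. If that direction is read as time, it becomes a stochastic cellular automaton with an absorbing state (Domany and Kinzel 1984). Sites or bonds are present with probability $p=1-q$, and the order parameter is the probability $P(q)$ that an infinite directed path leaves the origin. It is believed to vanish as $(q_c-q)^\beta$ at the threshold $q_c$. No exact solution is known, and the standard estimates of $q_c$ and $\beta$ come from series expansions.

Baxter and Guttmann (1988) expanded $P(q)$ to order 41 for the square bond problem. Jensen and Guttmann (1995) reached orders 54, 37 and 36 for the square bond, square site and honeycomb bond problems. To our knowledge these are still the longest such series. Their method takes time and memory exponential in the order. The last 15, 6 and 4 terms, respectively, come from formulas for correction terms. The first few formulas were proved by Bousquet-Mélou (1996), while the others were fitted to data. Jensen (1999) later took the low-density series for the square bond problem to order 171, and estimated $p_c=0.644700185(5)$ and $\beta=0.276486(8)$. His numerical evidence indicated an exponential cost, with a growth factor below $2^{1/8}$ per term.

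Faster methods are known for some other models. Corner transfer matrices produce long series from small matrices (Baxter and Enting 1979, Chan 2012), though the subexponential growth reported for them is empirical. Zbarsky (2019) proved that planar self-avoiding walks can be counted in time $\exp(O(\sqrt{n\log n}))$. Nederlof (2020) gave subexponential algorithms for counting patterns in planar graphs. The closest work is that of Tu (2026), who obtained the high-temperature Ising series in $D$ dimensions in time $\exp(O(n^{1-1/D}))$.

In this paper we prove that, for site and bond percolation on the square and honeycomb lattices, the series can be calculated exactly to order $n$ by a deterministic algorithm using

$$
\begin{array}{ll}
n^{O(1)}\exp(\pi\sqrt{6n}) & \text{bit operations for } P(q),\\[2pt]
n^{O(1)}\exp(\pi\sqrt{3n}) & \text{bit operations for the moments of the pair connectedness.}
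\end{array} \tag{1}
$$

No extrapolation is involved. The cost is governed by a matrix size $r(n)$, which the algorithm finds for itself. The main step is to prove that, for $P(q)$,

$$
2^{\sqrt{n/32}-3}\;\le\; r(n)\;\le\; 2n^2\sum_{m=0}^n \mathrm{par}(m)\;\le\;2n^2\exp\!\big(\pi\sqrt{2n/3}\big), \tag{2}
$$

where $\mathrm{par}(m)$ is the number of partitions of $m$. The upper bound holds for all four problems and the lower bound for the square bond problem. Finally we adapt Tu's method to DP. This gives no explicit constant, but it covers the triangular and hypercubic lattices and needs only polynomial memory.

## 2 The finite-lattice approximation

### 2.1 Definition of the models

The sites are the points $x=(x_1,x_2)$ with non-negative integer coordinates. Bonds lead from $x$ to its two *children* $x+e_1$ and $x+e_2$. Sites are present with probability $s$ and bonds with probability $b$, all independently. The honeycomb problems take this form when the vertical bonds are contracted (Essam and De'Bell 1982), so that the four problems are those of Table 1. We treat the origin like any other site. The usual convention for the two site problems is recovered by dividing by $p$.

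Let $\Lambda_n=\{0,\dots,n-1\}^2$. We give every site a spin $\sigma_x$, equal to 1 (*live*) or 0 (*dead*). Sites outside $\Lambda_n$ are live. A site of $\Lambda_n$ is live if it is present and has a present bond to a live child. Given the spins $u,v$ of its children, a site therefore has spin $\sigma$ with probability $W(\sigma|u,v)$, where

$$
W(1|u,v)=s\,[1-(1-b)^{u+v}],\qquad W(0|u,v)=1-W(1|u,v), \tag{3}
$$

and $0^0=1$. The probability, or *weight*, of a spin configuration is the product of these factors over $\Lambda_n$. We write $P_n(q)$ for the probability that the origin is live.

| Problem | $s$ | $b$ | $W(1\vert 1,1)$ | $W(1\vert 1,0)=W(1\vert 0,1)$ |
|---|---|---|---|---|
| square bond | $1$ | $p$ | $1-q^2$ | $p$ |
| square site | $p$ | $1$ | $p$ | $p$ |
| honeycomb bond | $p$ | $p$ | $p(1-q^2)$ | $p^2$ |
| honeycomb site | $p^2$ | $1$ | $p^2$ | $p^2$ |

*Table 1. The four problems. In each case $W(1|0,0)=0$.*

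### 2.2 The high-density series

Call a site *blocked* if it is dead but has a live child. By Table 1 the factor of a blocked site is divisible by $q$. Hence **only configurations with at most $n$ blocked sites contribute to order $q^n$**.

This also shows how large the lattice must be. For $m>n$, the difference $P_n-P_m$ is the probability that the origin is live in $\Lambda_n$ but dead in $\Lambda_m$. On this event there is a path from the origin to a site just outside $\Lambda_n$, all of whose sites are dead in $\Lambda_m$. By symmetry suppose that it ends at $x_1=n$. Each of the lines $x_1=0,\dots,n$ then contains a dead site. Following such a line out of $\Lambda_m$ we must meet a blocked site.

A blocked site is absent or has an absent outgoing bond, so the event requires at least $n+1$ absent elements. Thus $P_n\equiv P_m \pmod{q^{n+1}}$. The series $P(q)$, which is the formal limit of these polynomials, satisfies

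$$
P(q)\equiv P_n(q)\pmod{q^{n+1}}. \tag{4}
$$

### 2.3 The low-density series

The pair connectedness $C_y(p)$ is the probability of a path from the origin to $y$ whose bonds, and whose sites other than $y$, are present. It is of order at least $y_1+y_2$ in $p$. Its moments $\sum_y f(y)C_y(p)$, with $f$ a fixed integer polynomial, therefore involve only $y\in\Lambda_{n+1}$ to order $p^n$.

To calculate $C_y$ we work on $\Lambda_{n+1}$, declare the outside sites dead, and replace the factor at $y$ by the indicator of $\sigma_y=1$. Then $C_y$ is the probability that the origin is live. Every live site other than $y$ has a factor divisible by $p$. Hence **only configurations with at most $n+1$ live sites contribute to order $p^n$**.

## 3 The compressed transfer matrix

Let $z$ be the expansion variable, $q$ or $p$. We calculate in the ring

$$
R=F[z]/(z^{n+1}),
$$

where $F$ is the field of integers modulo a prime. Each probability we need depends on $M=O(n^2)$ elements, each present with probability $p$. Its coefficients are bounded in absolute value by those of $(1+2z)^M$, so up to order $n$ they have $O(n\log n)$ bits. The Chinese remainder theorem recovers them from $O(n\log n)$ primes of $O(\log n)$ bits.

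### 3.1 Adding a row

Row $i$ consists of the sites of the finite lattice with $x_1+x_2=i$, ordered from left to right by increasing $x_1$. Let $\psi_i(\sigma_1,\dots,\sigma_k)$ be the joint distribution of its spins. This is the product of the factors (3) over the rows $i,i+1,\dots$, summed over the spins in the rows after $i$. We start at the far corner and work towards the origin, where $\psi_0(1)$ is the required probability.

We never list the $2^k$ values of $\psi=\psi_i$. We store it as a matrix product

$$
\psi(\sigma_1,\dots,\sigma_k)=A_1(\sigma_1)A_2(\sigma_2)\cdots A_k(\sigma_k), \tag{5}
$$

where $A_j(0)$ and $A_j(1)$ are $r_{j-1}\times r_j$ matrices over $R$, and $r_0=r_k=1$.

The children of a row of $k$ sites are $k+1$ consecutive sites. Suppose that their distribution is $A_0(\tau_0)\cdots A_k(\tau_k)$, where a child outside the lattice is represented by a $1\times1$ indicator of its fixed spin. Let $B_j(\sigma)$ be the $2\times2$ block matrix whose $(\tau,\tau')$ block is $W(\sigma|\tau,\tau')A_j(\tau')$. The distribution of the new row is

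$$
\big[A_0(0)\;\;A_0(1)\big]\,B_1(\sigma_1)\cdots B_k(\sigma_k)\begin{pmatrix}1\\1\end{pmatrix}. \tag{6}
$$

After the end vectors are absorbed this has the form (5). Adding a row thus at most doubles the size of the matrices.

### 3.2 Exact compression

Split a row into a left part $\alpha=(\sigma_1,\dots,\sigma_j)$ and the remaining right part $\omega$. The *rank* $\rho_j$ of this split is the least $\rho$ for which

$$
\psi(\alpha,\omega)=\sum_{a=1}^{\rho} f_a(\alpha)\,g_a(\omega) \tag{7}
$$

with $R$-valued functions $f_a$ and $g_a$. Any representation (5) has $r_j\ge\rho_j$. We now show how to reach $r_j=\rho_j$ for all $j$ at once. Over a field this is the classical minimisation of Schützenberger (1961), and the two sweeps below are familiar from numerical work (Oseledets 2011). Since $R$ has zero divisors we give the proof.

For a finitely generated $R$-module $U$ put $\kappa(U)=\dim_F\{u\in U: zu=0\}$. This cannot increase on passing to a submodule. Multiplication by $z$ has kernel and cokernel of equal dimension, so $\kappa(U)=\dim_F U/zU$. Hence $\kappa(U)$ is at most the size of any generating set of $U$.

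Every non-zero element of $R$ is a unit times a power of $z$, which allows Gaussian elimination on any matrix $X$. Choose an entry of lowest order in $z$, and scale its row by a unit so that the entry becomes $z^a$. Clear that column in the other remaining rows, and set the pivot row aside. Repeat until the remaining rows vanish. Each row set aside is a power of $z$ times a row with 1 in its pivot column and 0 in the earlier pivot columns. We thus obtain

$$
X=C\Delta V,\qquad \Delta=\mathrm{diag}(z^{a_1},\dots,z^{a_\rho}),\qquad a_i\le n, \tag{8}
$$

where $V$ has $\rho$ rows and contains an invertible $\rho\times\rho$ submatrix. In particular the columns of $V$ generate $R^\rho$. The rows of $\Delta V$ generate the same module $U$ as the rows of $X$. Since $U\cong\bigoplus_i z^{a_i}R$, we have $\rho=\kappa(U)$.

The first sweep runs through $j=k,\dots,2$. Apply (8) to $X=[A_j(0)\;A_j(1)]$. Replace $X$ by $V$, and replace $A_{j-1}(\sigma)$ by $A_{j-1}(\sigma)C\Delta$. This leaves $\psi$ unchanged and increases no size. By induction on $k-j$, the column vectors $A_{j+1}(\sigma_{j+1})\cdots A_k(\sigma_k)$ now generate all of $R^{r_j}$. Consequently the map

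$$
u\longmapsto u\,A_{j+1}(\cdot)\cdots A_k(\cdot),
$$

from row vectors to functions of $\omega$, is injective. Let $U_j$ be the module generated by the row vectors $A_1(\sigma_1)\cdots A_j(\sigma_j)$. Its image is generated by the functions $\psi(\alpha,\cdot)$, and so lies in the module generated by the $g_a$ of (7). Therefore $\kappa(U_j)\le\rho_j$.

The second sweep starts from $G_0=(1)$ and runs through $j=1,\dots,k$. Use (8) to write

$$
\begin{pmatrix}G_{j-1}A_j(0)\\ G_{j-1}A_j(1)\end{pmatrix}
=\begin{pmatrix}A'_j(0)\\ A'_j(1)\end{pmatrix}G_j,\qquad G_j=\Delta V .
$$

By induction the rows of $G_j$ generate $U_j$, and $A_1\cdots A_j=A'_1\cdots A'_jG_j$. The matrix $G_j$ has $\kappa(U_j)\le\rho_j$ rows. Absorbing the scalar $G_k$ into $A'_k$ gives the required representation.

The algorithm simply alternates the step (6) with these two sweeps. Let $r(n)$ be the largest rank of any split of any row, over all the runs required. A run uses $O(n^2)$ eliminations and products of matrices of size $O(r(n))$, and an operation in $R$ costs $O(n^2)$ operations in $F$. Each run therefore costs

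$$
O\big(n^4\,r(n)^3\big) \tag{9}
$$

operations in $F$. The number of runs, one for each prime and each endpoint $y$ if there is one, is polynomial in $n$.

## 4 Analysis of the algorithm

It remains to estimate $r(n)$. The constructions in this section are needed only for that estimate, and the algorithm makes no use of them.

### 4.1 The high-density case

Fix a split of row $i$, and let $o$ be the last site of the left part. For $0\le\theta<1$ define the *ray*

$$
\gamma_\theta(d)=o+\big(\lfloor (d+1)\theta\rfloor,\; d-\lfloor (d+1)\theta\rfloor\big),\qquad d=0,1,\dots,2n-1. \tag{10}
$$

This is a directed path from $o$ which ends outside $\Lambda_n$. As $\theta$ increases, each of its sites stays fixed or moves to the right, so the rays are totally ordered. The site at depth $d$ moves $d$ times, so there are at most $1+n(2n-1)\le 2n^2$ distinct rays. If $\theta$ is uniformly distributed, a given site of row $i+d$ lies on the ray with probability at most $1/(d+1)$.

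For a spin configuration on the rows $i,i+1,\dots$, define the *load* of a ray as

$$
E(\gamma)=\sum_{d\,:\;\sigma_{\gamma(d)}=0,\;\sigma_{\gamma(d+1)}=1}(d+1). \tag{11}
$$

Every site $\gamma(d)$ counted here is blocked. Averaging over $\theta$ gives

$$
\int_0^1E(\gamma_\theta)\,d\theta\;\le\;\text{number of blocked sites}. \tag{12}
$$

Call a ray *light* if its load is at most $n$. By (12) and Section 2.2, every configuration of non-zero weight in $R$ has a light ray. We divide the configurations which have one into classes, according to the leftmost light ray $\gamma$ and the word of spins along it. The device of selecting the first light separator is used by Nederlof (2020).

Each class contributes a single product $f(\alpha)g(\omega)$ to $\psi_i$. To see this, note that a site to the left of $\gamma$ has both children on $\gamma$ or to its left, and likewise on the right. A site on $\gamma$ has one child on $\gamma$. So no factor (3) involves spins from both sides. Moreover, the condition that no earlier ray is light involves only spins on $\gamma$ or to its left. Once the word on $\gamma$ is fixed, the sums over the two sides are therefore independent. It follows that the rank is at most the number of classes.

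We now count the words, all of which end in a 1. A word with $k$ runs of zeros is specified by the number $g_1\ge0$ of initial ones, the lengths $l_1,\dots,l_k\ge1$ of the runs, and the gaps $g_2,\dots,g_k\ge1$ between them. The $j$th run ends at the depth $d$ with $d+1=\sum_{h\le j}(g_h+l_h)$, so

$$
E=\sum_{j=1}^k(k-j+1)(g_j+l_j).
$$

If we drop the restriction on the total length, the generating function of words by load is

$$
\sum_{k\ge0}\frac{\xi^{k^2}}{\prod_{j=1}^k(1-\xi^j)^2}=\prod_{j\ge1}\frac1{1-\xi^j}. \tag{13}
$$

This is the identity obtained by classifying partitions according to their Durfee square. There are thus at most $\mathrm{par}(m)$ words of load $m$, a count equivalent to a partition theorem of Schmidt (1999).

For any $\eta>0$,

$$
\log\sum_{m\le n}\mathrm{par}(m)\le \eta n-\sum_{j\ge1}\log(1-e^{-\eta j})\le \eta n+\frac{\pi^2}{6\eta},
$$

where the last step bounds the sum by an integral. Taking $\eta=\pi/\sqrt{6n}$ proves the upper bounds in (2). Together with (4) and (9), this proves the first line of (1).

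### 4.2 The low-density case

We use the same rays, with $n+1$ in place of $n$, and define the load as the sum of $d+1$ over the *live* sites $\gamma(d)$. Its average is at most the number of live sites. By Section 2.3, every contributing configuration has a ray of load at most $n+1$, and we now call these rays light. The factorisation is unchanged.

A word of load $m$ is now a partition of $m$ into distinct parts. Since $\sum_{j\ge1}\log(1+e^{-\eta j})\le\pi^2/(12\eta)$, we find

$$
r(n)\le2(n+1)^2\exp\!\big(\pi\sqrt{(n+1)/3}\big). \tag{14}
$$

With (9) this proves the second line of (1).

### 4.3 A lower bound for the square bond problem

We show that the exact rank for a row of $t$ sites grows exponentially with $t$, and then that this growth survives truncation at an order proportional to $t^2$. The argument covers both expansions and every prime. Here $W(0|u,v)=q^{u+v}$.

In the high-density case let $\phi_t=\psi_{2n-1-t}$, for $1\le t\le n$. In the low-density case take $y_1,y_2\ge t-1$, and let $\phi_t$ be the distribution of the $t$ sites from which $y$ can be reached in $t-1$ steps. The other sites of that row are dead. In both cases, for $t\geq 2$,

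$$
\phi_t(\sigma)=\sum_{u_1,\dots,u_{t-1}}\phi_{t-1}(u_1,\dots,u_{t-1})\prod_{j=1}^tW(\sigma_j|u_{j-1},u_j), \tag{15}
$$

where $u_0=u_t$ is fixed at 1 or 0, respectively.

We first work without truncation, over the field $F(q)$. For a word $w$, let $M(a,w,b)$ be the matrix with entries $\phi_t(\alpha\,w\,\omega)$. Its rows are the words $\alpha$ of length $a$, its columns are the words $\omega$ of length $b$, and $t=a+|w|+b$. (In this section $a$ and $b$ denote lengths.) Put $\mu(a,b)=\operatorname{rank}M(a,1,b)$. We have $\mu(a,b)\ge1$, because $\phi_t(1,\dots,1)=1$ at $q=0$.

For fixed $u_0$, the $2^a\times2^a$ matrix

$$
T_a(\alpha;u_1,\dots,u_a)=\prod_{j=1}^aW(\alpha_j|u_{j-1},u_j)
$$

is invertible. It is the product of the maps which replace $u_j$ by $\alpha_j$, applied in the order $j=a,\dots,1$. Each of these is block diagonal, with $2\times2$ blocks of determinant $q^{u_{j-1}}(1-q)$. The mirror image of $T_a$ is invertible too. We may therefore strip such factors from either end of (15) without changing the rank.

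Stripping $a$ factors on the left and $b$ on the right of $M(a,1,b)$ leaves the matrix

$$
(1-q^{u_a+u_{a+1}})\,\phi_{t-1}(u),
$$

with rows $(u_1,\dots,u_a)$ and columns $(u_{a+1},\dots,u_{a+b})$. Its block $u_a=u_{a+1}=0$ vanishes, so its rank is at least the sum of the ranks of the two off-diagonal blocks. For $a,b\ge1$ this gives

$$
\mu(a,b)\ge\operatorname{rank}M(a-1,01,b-1)+\operatorname{rank}M(a-1,10,b-1). \tag{16}
$$

Next consider $M(a,01,b)$ with $a,b\ge1$. The two central factors in (15) are $q^{u_a+g}(1-q^{g+h})$, where $g=u_{a+1}$ and $h=u_{a+2}$. Strip the outer factors, and divide each row by $q^{u_a}$. What remains is

$$
\sum_{g}q^g(1-q^{g+h})\,\phi_{t-1}(u_1,\dots,u_a,g,h,u_{a+3},\dots,u_{a+b+1}).
$$

Apply (15) once more, calling the spins of the next row $v_j$. Strip $a$ factors on the left and $b-1$ on the right, and keep only the rows with $v_a=1$. The columns are now indexed by $(h,v_{a+2},\dots,v_{a+b})$, and the entries are

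$$
\sum_{v}\phi_{t-2}(v_1,\dots,v_{a-1},1,v,v_{a+2},\dots,v_{a+b})\,H_c(v,h).
$$

Here $c=v_{a+2}$, which is the fixed boundary spin if $b=1$, and

$$
H_c(v,h)=W(h|v,c)\,\Phi(v,h),\qquad \Phi(v,h)=\sum_gW(g|1,v)\,q^g(1-q^{g+h}).
$$

Explicitly,

$$
\begin{aligned}
\Phi(0,0)&=q(1-q)^2, & \Phi(0,1)&=q(1-q)(2-q^2),\\
\Phi(1,0)&=q(1-q)(1-q^2), & \Phi(1,1)&=q^2(1-q)+q(1-q^2)^2.
\end{aligned}
$$

It follows that

$$
\begin{aligned}
\det H_0&=(1-q)\,\Phi(0,0)\Phi(1,1)=q^2+O(q^3),\\
\det H_1&=q(1-q^2)\,\Phi(0,0)\Phi(1,1)-q^2(1-q)\,\Phi(0,1)\Phi(1,0)=q^3+O(q^4).
\end{aligned}
$$

Both are non-zero for every prime. The retained rows thus form $M(a-1,1,b)$ multiplied by an invertible matrix, and $\operatorname{rank}M(a,01,b)\ge\mu(a-1,b)$. Inserting this and its mirror image in (16) gives

$$
\mu(a,b)\ge\mu(a-2,b-1)+\mu(a-1,b-2),\qquad a,b\ge2. \tag{17}
$$

By induction $\mu(a,b)\ge2^k$ whenever $a,b\ge2k$.

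Now take $t=4k+1$ and $m=2^k$. The matrix $M(2k,1,2k)$ has a non-zero $m\times m$ minor. Its entries depend on at most $t(t+1)$ bonds, so this minor is a polynomial in $z$ of degree at most $mt(t+1)$.

Suppose that the split just after the central site has rank $\rho<m$ over $R$. The chosen submatrix then equals $M_0+z^{n+1}M_1$, where $M_0$ and $M_1$ are polynomial matrices and $M_0$ has rank at most $\rho$. By linearity in each column, its determinant is divisible by $z^{(n+1)(m-\rho)}$. Hence

$$
(n+1)(m-\rho)\le m\,t(t+1).
$$

So in all cases $\rho\ge m/2$ as soon as $2t(t+1)\le n$. For $n\ge8$ this condition holds with $k=\lfloor(\sqrt{n/2}-2)/4\rfloor$. In the low-density case we may take $y=(t-1,t-1)$. We conclude that

$$
r(n)\ge2^{k-1}\ge2^{\sqrt{n/32}-3}.
$$

For $n<8$ the last bound is trivial. This completes the proof of (2), and shows that the same lower bound holds for the low-density calculation.

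## 5 Other lattices and the memory requirement

Fix $D\ge2$. Let the children of $x\in\mathbb N^D$ be the sites $x+e$, where $e$ runs over a set of non-zero vectors of $\{0,1\}^D$ that includes the unit vectors. This covers the four problems above and the directed triangular and hypercubic lattices. We show that both expansions can be calculated to order $n$ in time $\exp(O(n^{1-1/D}))$ and polynomial memory. The choice of a cut by bisection and the summation over scales are taken from Tu (2026). What has to be supplied for DP is a suitable set of sparse defects.

In (3) the sum $u+v$ becomes the number of live children. The proof of (4) goes through with hyperplanes in place of lines. In Section 2.3, $C_y$ is now of order at least $\max_i y_i$, which is all that is needed.

The factor of a site $x$ depends only on the spins at the corners of the *cell* $x+\{0,1\}^D$. We include the indicators of fixed spins, and of the origin being live, in these factors. Call a cell *mixed* if its corner spins are not all equal.

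At high density every line parallel to an axis ends in a live site. The spin therefore changes along it at most twice as often as it changes from dead to live, and each change of that kind occurs at a blocked site. At low density every change involves a live site. In both cases a contributing configuration has at most $2D(n+1)$ unequal nearest-neighbour pairs. It therefore has at most

$$
m=2^DD(n+1)
$$

mixed cells, and it suffices to sum over configurations obeying this bound.

A *subproblem* consists of a box of cells, prescribed spins at the sites it shares with other cells, and a list of sub-boxes with prescribed numbers of mixed cells. The list includes the box itself, with a number at most $m$. The value of the subproblem is the product of the factors in the box, summed over the configurations which meet these conditions. The whole lattice gives $m+1$ subproblems.

Let $\ell$ be the longest side of the box. If $\ell<8$ we sum directly. Otherwise view the box as layers $0,\dots,\ell-1$, and take the $h$ layers starting at $\lfloor\ell/2\rfloor$, where $h$ is the power of 2 with $\ell/8<h\le\ell/4$. For a given configuration, halve this block repeatedly, always keeping the half with fewer mixed cells (the first half in a tie). This selects a unique layer, with at most $8m/\ell$ mixed cells. We cut the box along the first face of that layer. Both pieces have length at most $3\ell/4$ in the direction that was cut.

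The face has at most $L=(2\ell)^{D-1}$ sites. Fix a nearest-neighbour path which visits each of them once. Every change of spin along this path lies in a mixed cell of the selected layer, so there are at most $K=2^{D+2}m/\ell$ changes. We now enumerate

1. the numbers of mixed cells in the two halves at every halving, which determine the layer and are appended to the list;
2. the spin patterns on the face which have at most $K$ changes and agree with the prescribed spins;
3. the ways of dividing each number in the list between the two pieces.

Every configuration belongs to exactly one such choice, and for each choice the two pieces are independent subproblems. The required value is the sum, over all choices, of the products of their values.

After any $D$ successive cuts the longest side has shrunk by a factor of at least $4/3$. The recursion thus has depth $O(\log n)$, and each list has $O(\log^2n)$ entries. Items 1 and 3 give $\exp(O(\log^3n))$ choices at each cut. For any $0<\xi\le1$, the number of choices in item 2 is at most

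$$
2\sum_{j\le K}\binom Lj\le2\,\xi^{-K}e^{L\xi}.
$$

Put $\lambda=m^{1/D}$ and $\xi=\min\{1,(\lambda/\ell)^D\}$. The logarithm of this number is then

$$
O(\ell^{D-1})\quad\text{if }\ell\le\lambda,\qquad
O\!\Big(\lambda^{D-1}\,\frac{\lambda}{\ell}\Big(1+\log\frac{\ell}{\lambda}\Big)\Big)\quad\text{if }\ell>\lambda. \tag{18}
$$

Since $\ell$ decreases geometrically, these terms add up to $O(\lambda^{D-1})$ along any branch of the recursion. The number of leaves of a tree is at most the largest product of branching numbers along a branch. Here it is at most

$$
\exp\big(O(\lambda^{D-1}+\log^4n)\big)=\exp\big(O(n^{1-1/D})\big). \tag{19}
$$

We evaluate the tree depth first. At each level we store only the subproblem, the current choice and a bounded number of polynomials, whose integer coefficients have $O(n^D)$ bits. The memory, and the work for each choice, are therefore polynomial in $n$.

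## 6 Conclusion

We have shown that the series for directed percolation can be derived exactly without exponential cost and without extrapolation. The bounds for order $n$ are collected in Table 2.

| Series | Lattices | Time | Memory |
|---|---|---|---|
| $P(q)$ | square, honeycomb | $\exp(\pi\sqrt{6n})$ | $\exp(2\pi\sqrt{2n/3})$ |
| low density | square, honeycomb | $\exp(\pi\sqrt{3n})$ | $\exp(2\pi\sqrt{n/3})$ |
| both | those of Section 5 | $\exp(O(n^{1-1/D}))$ | polynomial |

*Table 2. Upper bounds on the cost, with polynomial factors omitted.*

For the square bond problem the compressed transfer matrix has size $\exp(\Theta(\sqrt n))$. The square root therefore cannot be improved by any method which stores these row distributions as matrix products. This does not rule out faster algorithms of a different kind.

The algorithms have not been implemented, and we report no new coefficients and no new estimates of $q_c$ or $\beta$. The constants in the upper and lower bounds of (2) are far apart, so they do not determine the order at which the first algorithm overtakes existing programs. That algorithm always works with the exact ranks, however, and its running time benefits in full from any slack in the upper bound.
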